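\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb{G}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\hM}{\hat{\mathcal{M}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\eh}{\mathrm{eh}}
\newcommand{\Ball}{\mathrm{Ball}}

\begin{document}

\title[Multipliers and amenability of Kac algebras]{Completely bounded multipliers and amenability of Kac algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be a locally compact quantum group with trivial scaling group, for instance an arbitrary Kac algebra. We show that $\G$ is amenable if and only if every completely bounded multiplier of its Fourier algebra lies in its Fourier--Stieltjes algebra, if and only if the Fourier algebra is closed in the completely bounded multiplier norm. This was known for discrete Kac algebras and, by unpublished work of Losert, for locally compact groups. It follows that amenability is equivalent to the decomposability of the normal completely bounded $L^\infty(\G)'$-bimodule maps that preserve $L^\infty(\hat\G)$.
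\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a locally compact group with Fourier algebra $A(G)$. Every element of the Fourier--Stieltjes algebra $B(G)$ is a completely bounded multiplier of $A(G)$, and if $G$ is amenable then there are no other multipliers. C. Nebbia \cite{ne}, for discrete groups, and V. Losert \cite{lo}, in general, showed that a non-amenable group has a bounded multiplier outside $B(G)$. It is harder to find a \emph{completely bounded} one. M. Bo\.zejko \cite{bo} did so for discrete groups. The extension to locally compact groups is due to Losert and is unpublished (see the introduction of \cite{da}).

The algebras $A(\G)\subseteq B(\G)\subseteq M_{\cb}A(\G)$ are defined for every locally compact quantum group $\G$. J. Kraus and Z.-J. Ruan \cite{kr} developed their theory for Kac algebras and extended Bo\.zejko's theorem to the discrete ones. The general theory was built in \cite{jnr,hnr,da}, and J. Crann \cite{cr1,cr2} proved that $B(\G)=M_{\cb}A(\G)$ whenever $\G$ is amenable. These works leave the converse: does the equality $B(\G)=M_{\cb}A(\G)$, as sets, force $\G$ to be amenable? As far as we know, this has remained open for Kac algebras that are neither discrete nor commutative.

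We answer the question affirmatively for all Kac algebras and, more generally, for all quantum groups with trivial scaling group (Theorem \ref{th_main}). We assume neither co-amenability, nor inner amenability, nor unimodularity. The hypothesis concerns only the Banach space norms, so the multipliers that witness non-amenability must be scalar-valued, not matrix-valued. We do not settle the question for quantum groups with non-trivial scaling group; Remark \ref{r_scope} locates the obstacle.

In the paper \cite{att} of M. Alaghmandan, I. G. Todorov and L. Turowska, a bimodule map is studied through its symbol in a Haagerup tensor product. The two legs of the symbol are doubled and the inner variables are multiplied, and being a multiplier turns out to be a property of the resulting middle variable. We use this characterisation in Section \ref{s_sym}. A similar product appears in our estimate of the multiplier norm. The symbol of an element of $A(\G)$ is a product of two fundamental unitaries along a shared leg, and we insert $T+(1-T)$ in that leg. The two summands need not be symbols of multipliers. If $\G$ is not amenable, however, the element and the operator $T$ can be chosen so that both summands are small. This replaces the row--column decomposition used by Bo\.zejko.

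Bo\.zejko bounds the Fourier algebra norm from below by a cotype argument. We apply instead the non-commutative Grothendieck inequality to a second product of fundamental unitaries along a shared leg. A positivity argument in the standard form then shows that the resulting lower bound does not degenerate.

Section \ref{s_est} contains the estimates that hold in arbitrary von Neumann algebras. The main theorem is proved in Section \ref{s_qg} and expressed in terms of symbols in Section \ref{s_sym}. Section \ref{s_com} treats locally compact groups.

\medskip

We end with some notation. Inner products are linear in the first variable, $\omega_{\xi,\eta}(x)=\langle x\xi,\eta\rangle$ and $\omega_\xi=\omega_{\xi,\xi}$. If a von Neumann algebra $\M$ acts on $H$ and $X\in K\otimes H$, then $\omega_X$ is the functional $a\mapsto\langle(1\otimes a)X,X\rangle$ on $\M$. Inequalities between vector functionals always refer to their restrictions to $\M$. We write $\Sigma$ for the flip on a Hilbert space tensor product and $\Ball(\cl X)$ for the closed unit ball of $\cl X$.

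\section{Estimates for symbols and vector functionals}\label{s_est}

In this section $\M$ is a von Neumann algebra acting on $H$, and $K$ is a Hilbert space with orthonormal basis $(e_i)$. A normal completely bounded $\M'$-bimodule map on $\cl B(H)$ has the form $\Phi_\chi(x)=\sum_i a_ixb_i$, where the \emph{symbol} $\chi\sim\sum_i a_i\otimes b_i$ belongs to the extended Haagerup tensor product $\M\otimes_{\eh}\M$ (see \cite[Section 2]{att}).

Fix a unitary $U\in\M\bar\otimes\cl B(K)$ and vectors $\zeta,\zeta'\in K$. For $T\in\cl B(K)$ put
$$\chi(T)\sim\sum_i(\id\otimes\omega_{Te_i,\zeta'})(U)\otimes(\id\otimes\omega_{\zeta,e_i})(U^*).$$
Thus $T$ sits in the variable in which $U$ and $U^*$ are multiplied, and
$$\Phi_{\chi(T)}(x)=(\id\otimes\omega_{\zeta,\zeta'})(U(x\otimes T)U^*),\qquad x\in\cl B(H).$$

\begin{lemma}\label{l_split}
Write $\beta(T)=U(1\otimes T)U^*$. If $0\le T\le1$ then
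$$\|\Phi_{\chi(1)}\|_{\cb}\le\|\zeta\|\,\|(\id\otimes\omega_{\zeta'})\beta(T)\|^{1/2}+\|\zeta'\|\,\|(\id\otimes\omega_{\zeta})\beta(1-T)\|^{1/2}.$$
\end{lemma}

\begin{proof}
Define $A,B:H\to H\otimes K$ by $A\xi=U^*(\xi\otimes\zeta)$ and $B\xi=U^*(\xi\otimes\zeta')$. Then
$$\Phi_{\chi(T)}(x)=((1\otimes T)B)^*(x\otimes1)A.$$
We have $\|A\|=\|\zeta\|$ and, since $T^2\le T$,
$$\|(1\otimes T)B\|^2\le\|B^*(1\otimes T)B\|=\|(\id\otimes\omega_{\zeta'})\beta(T)\|.$$
This bounds $\|\Phi_{\chi(T)}\|_{\cb}$ by the first term. In $\Phi_{\chi(1-T)}$ we attach $1\otimes(1-T)$ to $A$ instead, and obtain the second term. Finally, $\chi(1)=\chi(T)+\chi(1-T)$.
\end{proof}

Let $\cl N$ be a second von Neumann algebra on $H$. For $\xi,\xi'\in H$ set
\begin{equation}\label{eq_gamma}
\gamma(\xi,\xi')=\sup\{|\langle xa\xi,b\xi'\rangle| : a,b\in\Ball(\M'),\ x\in\Ball(\cl N)\}.
\end{equation}
Call a family $(a_i)$ of operators \emph{balanced} if $\sum_i a_i^*a_i\le1$ and $\sum_i a_ia_i^*\le1$.

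We use the Grothendieck inequality of G. Pisier \cite{pi} and U. Haagerup \cite{ha2}. It states that for each bounded bilinear form $u$ on a product of two C*-algebras there are states $f_1,f_2,g_1,g_2$ such that
$$|u(a,x)|\le\|u\|\,(f_1(a^*a)+f_2(aa^*))^{1/2}(g_1(x^*x)+g_2(xx^*))^{1/2}.$$
In particular, $\sum_i|u(a_i,x_i)|\le2\|u\|$ if $(a_i)$ and $(x_i)$ are balanced.

\begin{lemma}\label{l_gro}
If $(a_i),(b_j)\subseteq\M'$ and $(x_i),(y_j)\subseteq\cl N$ are balanced, then
$$\Big|\Big\langle\sum_i x_i^*a_i\xi,\sum_j y_j^*b_j\xi'\Big\rangle\Big|\le4\gamma(\xi,\xi'),\qquad\xi,\xi'\in H.$$
\end{lemma}

\begin{proof}
The series converge because the families are bounded as columns. For $\theta\in H$, apply the Grothendieck inequality to the form $(a,x)\mapsto\langle xa\xi,\theta\rangle$ and the balanced families $(a_i)$, $(x_i^*)$. It gives
$$\Big|\Big\langle\sum_i x_i^*a_i\xi,\theta\Big\rangle\Big|\le2\sup\{|\langle xa\xi,\theta\rangle| : a\in\Ball(\M'),\ x\in\Ball(\cl N)\}.$$
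Take $\theta=\sum_j y_j^*b_j\xi'$. Then use the same estimate for the second series, with $xa\xi$ in the role of $\theta$.
\end{proof}

\begin{lemma}\label{l_jordan}
Suppose that $\xi^+,\xi^-\in H$ induce functionals on $\M$ with orthogonal supports, and that $X\in K\otimes H$ satisfies $\omega_{\xi^+}-\omega_{\xi^-}\le\omega_X$. Then there is $Y\in K\otimes H$ with $\omega_Y\le\omega_{\xi^+}$ and $\langle X,Y\rangle=\|\xi^+\|^2$.
\end{lemma}

\begin{proof}
The map $(1\otimes a)X\oplus a\xi^-\mapsto a\xi^+$, $a\in\M$, is contractive. Extend it by zero on the orthogonal complement of its domain. Its components are contractions $D_1:K\otimes H\to H$ and $D_2:H\to H$ that intertwine the actions of $\M$, and $\xi^+=D_1X+D_2\xi^-$. If $e\in\M$ is the support of $\omega_{\xi^+}$, then
$$\langle D_2\xi^-,\xi^+\rangle=\langle D_2e\xi^-,\xi^+\rangle=0.$$
Hence $Y=D_1^*\xi^+$ has both properties.
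\end{proof}

For the last lemma, let $\M$ be in standard form on $H$, with conjugation $J$ and natural cone $\cl P$ \cite{ha1}. The natural cone $\cl P_n\subseteq M_n(H)$ of $M_n(\M)$ is self-dual. It contains the matrix $(c_kJc_lJ\xi)_{k,l}$ whenever $c_1,\dots,c_n\in\M$ and $\xi\in\cl P$. As in \cite{sw}, call $r\in\cl B(H)$ \emph{completely positive} if its entrywise action preserves every $\cl P_n$. Such an operator commutes with $J$, since $\cl P$ spans $H$.

\begin{lemma}\label{l_cs}
Let $r\in\cl B(H)$ be completely positive, $\xi\in\cl P$ and $X\in K\otimes H$. If $\omega_X\le\omega_\xi$ then
$$\|(1\otimes r)X\|^2\le\|r\|\,\|\xi\|\,\|r\xi\|.$$
\end{lemma}

\begin{proof}
Let $Y\in K\otimes H$ be a unit vector, and let $\eta\in\cl P$ be the unit vector with $\omega_\eta=\omega_Y$. The map $a\xi\mapsto(1\otimes a)X$ extends to a contractive intertwiner, and so does $a\eta\mapsto(1\otimes a)Y$. Hence
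$$X=\sum_i e_i\otimes Jc_iJ\xi,\qquad Y=\sum_i e_i\otimes Jd_iJ\eta,$$
where $c_i,d_i\in\M$, $\sum_i c_i^*c_i\le1$ and $\sum_i d_i^*d_i\le1$. Take finitely many indices, labelled $1,\dots,n$, and put
$$s=\sum_{l=1}^n\langle rJc_lJ\xi,Jd_lJ\eta\rangle.$$
It suffices to show that $|s|^2\le\|r\|\|\xi\|\|r\xi\|$. Multiplying the $d_l$ by a common unimodular scalar, we may assume that $s\ge0$.

Let $t>0$, $c_0=t1$ and $d_0=-1$. By complete positivity and self-duality,
$$0\le\sum_{k,l=0}^n\langle rc_kJc_lJ\xi,d_kJd_lJ\eta\rangle.$$
The term $k=l=0$ equals $t^2\langle r\xi,\eta\rangle$. The terms with $k=0<l$ add up to $-ts$. So do those with $l=0<k$, because $J$ commutes with $r$ and fixes $\xi$ and $\eta$. The remaining terms have a sum of modulus at most $\|r\|\|\xi\|$, since
$$\sum_{k,l=1}^n\|c_kJc_lJ\xi\|^2\le\|\xi\|^2,\qquad\sum_{k,l=1}^n\|d_kJd_lJ\eta\|^2\le1.$$
Thus $2ts\le t^2\|r\xi\|+\|r\|\|\xi\|$ for every $t>0$, and the claim follows.
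\end{proof}

\section{Applications to locally compact quantum groups}\label{s_qg}

The facts recalled below can be found in \cite{kv1,kv2}. Let $\G$ be a locally compact quantum group with von Neumann algebra $\M=L^\infty(\G)$, co-multiplication $\Gamma$ and right Haar weight $\psi$. Put $\hM=L^\infty(\hat\G)$. Both algebras act standardly on $H=L^2(\G)$, with modular conjugations $J$ and $\hat J$, and $\M'\cap\hM'=\mathbb C1$. The unitary antipodes of $\M$ and $\hM$ are $R(a)=\hat Ja^*\hat J$ and $\hat R(x)=Jx^*J$. From now on $\gamma$ is defined by (\ref{eq_gamma}) with $\cl N=\hM$.

The left fundamental unitary $W\in\M\bar\otimes\hM$ satisfies
\begin{equation}\label{eq_JW}
(\hat J\otimes J)W(\hat J\otimes J)=W^*.
\end{equation}
The right fundamental unitaries of $\G$ and $\hat\G$ are
\begin{align*}
V&=(\hat J\otimes\hat J)\Sigma W^*\Sigma(\hat J\otimes\hat J)\in\hM'\bar\otimes\M,\\
\hat V&=(J\otimes J)W(J\otimes J)\in\M'\bar\otimes\hM.
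\end{align*}
For $a\in\M$ and $x\in\hM$,
\begin{equation}\label{eq_impl}
\begin{aligned}
\Gamma(a)&=W^*(1\otimes a)W=V(a\otimes1)V^*,\\
\hat\Gamma(x)&=\Sigma W(x\otimes1)W^*\Sigma=\hat V(x\otimes1)\hat V^*.
\end{aligned}
\end{equation}

For $\mu,\omega\in\M_*$ and $a\in\M$, write $\mu\ast\omega=(\mu\otimes\omega)\circ\Gamma$ and $\omega\cdot a=(\id\otimes\omega)\Gamma(a)$. Thus $(\mu\ast\omega)(a)=\mu(\omega\cdot a)$. The quantum group $\G$ is \emph{amenable} if there is a state $m$ on $\M$ with $m(\omega\cdot a)=\omega(1)m(a)$ for all $\omega$ and $a$. Invariance on the other side gives the same notion \cite[Proposition 3]{dqv}.

The right regular representation is $\rho(\omega)=(\id\otimes\omega)(V)$. The space $H$ is also the GNS space of $\psi$, and
\begin{equation}\label{eq_rho}
\rho(\omega)\Lambda_\psi(a)=\Lambda_\psi(\omega\cdot a)\qquad\text{if }\psi(a^*a)<\infty.
\end{equation}
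The norm closure $\cl A$ of $\rho(\M_*)$ is a non-degenerate C*-subalgebra of $\hM'$, and $V$ is a multiplier of $\cl A\otimes\cl K(H)$. We write $\cl P$ for the natural cone of $\psi$.

The scaling group of $\G$ is trivial if and only if that of $\hat\G$ is, and this holds for every Kac algebra. In that case the antipodes equal the unitary antipodes, so that for all $\omega\in\cl B(H)_*$,
\begin{equation}\label{eq_anti}
\begin{aligned}
R((\id\otimes\omega)(W))&=(\id\otimes\omega)(W^*),\\
\hat R((\omega\otimes\id)(W))&=(\omega\otimes\id)(W^*),\\
R((\omega\otimes\id)(V))&=(\omega\otimes\id)(V^*).
\end{aligned}
\end{equation}
In that case the modular group of $\psi$ also satisfies
\begin{equation}\label{eq_mod}
\Gamma\circ\sigma^\psi_t=(\sigma^\psi_t\otimes\id)\circ\Gamma.
\end{equation}

For multipliers we follow \cite{da,dkv}. The Fourier algebra $A(\G)$ consists of the elements $\hat\lambda(\hat\omega)=(\id\otimes\hat\omega)(W^*)$, where $\hat\omega\in\hM_*$, with $\|\hat\lambda(\hat\omega)\|_A=\|\hat\omega\|$. The Banach algebra $M_{\cb}A(\G)$ consists of those $b\in\M$ for which left multiplication by $b$ is a completely bounded map on $A(\G)$. It carries the completely bounded norm, and
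\begin{equation}\label{eq_cbnorm}
\|\hat\lambda(\hat\omega)\|_{\cb}=\|(\hat\omega\otimes\id)\circ\hat\Gamma\|_{\cb}.
\end{equation}
The Fourier--Stieltjes algebra $B(\G)\cong C_0^u(\hat\G)^*$ consists of the coefficients $(\id\otimes\omega_{\alpha,\beta})(U^*)$ of unitary co-representations $U$ of $\G$. The inclusion $A(\G)\subseteq B(\G)$ is isometric, and $B(\G)\subseteq M_{\cb}A(\G)$ is contractive.

\medskip

The first two lemmas hold for every $\G$. The opening step of the next proof is a standard argument from the theory of Reiter's condition.

\begin{lemma}\label{l_test}
Suppose that $\G$ is not amenable. Then there are a hermitian $\omega\in\M_*$, a number $d>0$, normal states $\mu_n$, and operators $T_n\in\M$ with $0\le T_n\le1$, such that the Jordan decompositions $\mu_n\ast\omega=\omega_n^+-\omega_n^-$ satisfy
$$d\le\|\omega_n^\pm\|\le\|\omega\|,\qquad\omega_n^+\cdot(1-T_n)+\omega_n^-\cdot T_n\le\tfrac1n1,\qquad n\in\mathbb N.$$
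\end{lemma}

\begin{proof}
Let $\cl H_0$ be the space of hermitian $\omega\in\M_*$ with $\omega(1)=0$. Put $p(\omega)=\inf_\mu\|\mu\ast\omega\|$, where $\mu$ ranges over the normal states.

Suppose that $p$ vanishes on $\cl H_0$. Given $\omega_1,\dots,\omega_k\in\cl H_0$ and $\epsilon>0$, choose normal states $\nu_1,\dots,\nu_k$ successively so that $\|\nu_j\ast\dots\ast\nu_1\ast\omega_j\|<\epsilon$. The state $\nu_k\ast\dots\ast\nu_1$ then works for all $\omega_j$ at once. Hence there is a net $(\mu_\alpha)$ of normal states with $\|\mu_\alpha\ast\omega\|\to0$ for all $\omega\in\cl H_0$. Fix a normal state $\nu$. For hermitian $\omega$ we have $\nu\ast\omega-\omega(1)\nu\in\cl H_0$. So every weak* cluster point of $(\mu_\alpha\ast\nu)$ is an invariant mean, a contradiction.

Thus there is $\omega\in\cl H_0$ with $p(\omega)=2d>0$. Choose $\mu_n$ with $\|\mu_n\ast\omega\|\le2d+2/n$. Since $(\mu_n\ast\omega)(1)=0$, the functionals $\omega_n^\pm$ have a common norm $m_n$, and $d\le m_n\le d+1/n$.

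The functionals $\nu\ast\mu_n\ast\omega$, with $\nu$ a normal state, form a convex set that misses the open ball of radius $2d$. By the Hahn--Banach theorem there is a self-adjoint contraction $S_n\in\M$ with $(\nu\ast\mu_n\ast\omega)(S_n)\ge2d$ for all $\nu$. For $T_n=(1+S_n)/2$ this says that $(\mu_n\ast\omega)\cdot T_n\ge d1$. Therefore
$$\omega_n^+\cdot(1-T_n)+\omega_n^-\cdot T_n=m_n1-(\mu_n\ast\omega)\cdot T_n\le\tfrac1n1.\qedhere$$
\end{proof}

It will be important that $\omega$ and $d$ do not depend on $n$.

\begin{lemma}\label{l_upper}
Suppose that $\|f\|_A\le C\|f\|_{\cb}$ for all $f\in A(\G)$. If $\xi,\xi'\in H$ and $T\in\M$, with $0\le T\le1$, then
$$\gamma(\xi,\xi')\le C\big(\|\xi\|\,\|\omega_{\xi'}\cdot T\|^{1/2}+\|\xi'\|\,\|\omega_\xi\cdot(1-T)\|^{1/2}\big).$$
\end{lemma}

\begin{proof}
Let $a,b\in\Ball(\M')$, and put $\zeta=a\xi$ and $\zeta'=b\xi'$. Let $\hat\omega$ be the restriction of $\omega_{J\zeta,J\zeta'}$ to $\hM$, and put $f=\hat\lambda(\hat\omega)$. Since $J\hM J=\hM$,
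$$\|f\|_A=\sup\{|\langle x\zeta,\zeta'\rangle| : x\in\Ball(\hM)\}.$$
By (\ref{eq_impl}), the map $(\hat\omega\otimes\id)\circ\hat\Gamma$ is the restriction to $\hM$ of the map $\Phi_{\chi(1)}$ associated with the unitary $W$ and the vectors $J\zeta,J\zeta'$. By (\ref{eq_JW}), for $S\in\M$ and $\theta\in H$,
$$(\id\otimes\omega_{J\theta})(W(1\otimes JSJ)W^*)=\hat J(\omega_\theta\cdot S)\hat J.$$
Now (\ref{eq_cbnorm}) and Lemma \ref{l_split}, applied to the operator $JTJ$, give
$$\|f\|_{\cb}\le\|\zeta\|\,\|\omega_{\zeta'}\cdot T\|^{1/2}+\|\zeta'\|\,\|\omega_\zeta\cdot(1-T)\|^{1/2}.$$
Since $\omega_\zeta\le\omega_\xi$ and $\omega_{\zeta'}\le\omega_{\xi'}$, the claim follows on taking the supremum over $a$ and $b$.
\end{proof}

We turn to lower bounds for $\gamma$. For $\xi,\eta\in H$, let
$$c_{\xi,\eta}=(\omega_{\xi,\eta}\otimes\id)(V)\in\M.$$
The identity (\ref{eq_hex}) below is a form of the Kac system relation of S. Baaj and G. Skandalis \cite{bs}; we include its short proof.

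\begin{lemma}\label{l_lower}
Suppose that the scaling group of $\G$ is trivial. Then, for all $\xi,\xi',\eta,\eta'\in H$,
$$\|c_{\xi',\eta'}^*c_{\xi,\eta}\|\le4\|\eta\|\,\|\eta'\|\,\gamma(\xi,\xi').$$
\end{lemma}

\begin{proof}
Let $Z=\hat V^*\Sigma WV$. If $a\in\M$, then (\ref{eq_impl}) gives $\Sigma WV(a\otimes1)=(a\otimes1)\Sigma WV$, and $\hat V$ commutes with $a\otimes1$. If $x\in\hM$, then $V$ commutes with $x\otimes1$, and
$$\hat V^*\Sigma W(x\otimes1)=\hat V^*\hat\Gamma(x)\Sigma W=(x\otimes1)\hat V^*\Sigma W.$$
So $Z$ commutes with $\M\otimes1$ and with $\hM\otimes1$. As $\M'\cap\hM'=\mathbb C1$, there is a unitary $u$ on $H$ with $Z=1\otimes u$, that is,
\begin{equation}\label{eq_hex}
WV=\Sigma\hat V(1\otimes u).
\end{equation}

Let $\eta$ and $\phi$ be unit vectors and $(e_i)$ an orthonormal basis of $H$. Put
$$x_i=(\omega_{\eta,e_i}\otimes\id)(W)\in\hM,\qquad a_i=(\id\otimes\omega_{u\phi,e_i})(\hat V)\in\M'.$$
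For $\theta\in H$, identity (\ref{eq_hex}) gives
\begin{align*}
\langle c_{\xi,\eta}\phi,\theta\rangle&=\langle V(\xi\otimes\phi),\eta\otimes\theta\rangle
=\langle\Sigma\hat V(\xi\otimes u\phi),W(\eta\otimes\theta)\rangle\\
&=\sum_i\langle a_i\xi,x_i\theta\rangle.
\end{align*}
Hence $c_{\xi,\eta}\phi=\sum_i x_i^*a_i\xi$.

We check that both families are balanced. Since $W$ is unitary, $\sum_i x_i^*x_i=1$. By (\ref{eq_anti}), $\hat R(x_i)=(\omega_{\eta,e_i}\otimes\id)(W^*)$, so also $\sum_i\hat R(x_i)^*\hat R(x_i)=1$. Applying the normal $*$-anti-automorphism $\hat R$, we obtain $\sum_i x_ix_i^*=1$. Next,
$$Ja_iJ=(\id\otimes\omega_{Ju\phi,Je_i})(W).$$
The same argument, with $R$ in place of $\hat R$, shows that $(Ja_iJ)$ is balanced, and therefore so is $(a_i)$.

For unit vectors $\eta'$ and $\phi'$, the vector $c_{\xi',\eta'}\phi'$ has a representation of the same kind. Lemma \ref{l_gro} now gives $|\langle c_{\xi,\eta}\phi,c_{\xi',\eta'}\phi'\rangle|\le4\gamma(\xi,\xi')$.
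\end{proof}

The left hand side in Lemma \ref{l_lower} could be small if $\xi$ or $\xi'$ were almost annihilated by $\cl A$. The next two lemmas exclude this for the vectors we need. The first is well known; compare \cite{sv}.

\begin{lemma}\label{l_cp}
Suppose that the scaling group of $\G$ is trivial. If $\nu\in\M_*$ is positive, then $\rho(\nu)$ is completely positive with respect to $\cl P$.
\end{lemma}

\begin{proof}
The map $L(a)=\nu\cdot a$ on $\M$ is completely positive and satisfies $\psi\circ L=\nu(1)\psi$. By (\ref{eq_mod}) it commutes with $\sigma^\psi$. By (\ref{eq_rho}), $\rho(\nu)$ then commutes with $\nabla^{it}$, $t\in\mathbb R$, where $\nabla$ is the modular operator of $\psi$. Hence
$$\rho(\nu)\nabla^{1/4}\Lambda_\psi(a)=\nabla^{1/4}\Lambda_\psi(L(a))\qquad\text{if }a\ge0\text{ and }\psi(a)<\infty.$$
The vectors $\nabla^{1/4}\Lambda_\psi(a)$, with $a$ as above, form a dense subset of $\cl P$. Thus $\rho(\nu)\cl P\subseteq\cl P$. The same argument applies to $L\otimes\id$ on $M_n(\M)$, with the weight $\psi\otimes\mathrm{Tr}$.
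\end{proof}

Fix a free ultrafilter $\cl U$ on $\mathbb N$. All limits over $n$ below are taken along $\cl U$.

\begin{lemma}\label{l_tight}
Suppose that $\G$ is non-amenable and has trivial scaling group. Let $\omega_n^\pm$ be as in Lemma \ref{l_test}, and let $\xi_n^\pm\in\cl P$ be the vectors with $\omega_{\xi_n^\pm}=\omega_n^\pm$. Then the positive functionals
$$\kappa^\pm(y)=\lim_n\langle y\xi_n^\pm,\xi_n^\pm\rangle,\qquad y\in\cl A,$$
are both non-zero.
\end{lemma}

\begin{proof}
We treat $\kappa^+$; for $\kappa^-$, replace $\omega$ by $-\omega$. Choose $v\in H$ with $\omega\le\omega_v$, and unit vectors $\eta_n$ with $\omega_{\eta_n}=\mu_n$. The vector $X_n=W(\eta_n\otimes v)$ satisfies
$$\omega_{X_n}=\mu_n\ast\omega_v\ge\omega_n^+-\omega_n^-.$$
By Lemma \ref{l_jordan}, there is $Y_n\in H\otimes H$ such that $\omega_{Y_n}\le\omega_n^+$ and
\begin{equation}\label{eq_d}
\langle W(\eta_n\otimes v),Y_n\rangle=\|\omega_n^+\|\ge d.
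\end{equation}

Suppose that $\kappa^+=0$, and let $r=\rho(\nu)$ with $\nu\ge0$. Then $\lim_n\|r\xi_n^+\|^2=\kappa^+(r^*r)=0$. Lemmas \ref{l_cs} and \ref{l_cp} give $\lim_n\|(1\otimes r)Y_n\|=0$. Since $r^*\in\hM'$, it follows that, for every $w\in H$,
$$\lim_n\langle W(\eta_n\otimes r^*w),Y_n\rangle=\lim_n\langle W(\eta_n\otimes w),(1\otimes r)Y_n\rangle=0.$$
The vectors $r^*w$ span a dense subspace of $H$, because $\cl A$ is non-degenerate, and the sequence $(Y_n)$ is bounded. Hence $\lim_n\langle W(\eta_n\otimes v),Y_n\rangle=0$, contradicting (\ref{eq_d}).
\end{proof}

\begin{theorem}\label{th_main}
Let $\G$ be a locally compact quantum group with trivial scaling group. The following are equivalent:

(i) \ \ $\G$ is amenable;

(ii) \ $B(\G)=M_{\cb}A(\G)$ isometrically;

(iii) $B(\G)=M_{\cb}A(\G)$ as sets;

(iv) $A(\G)$ is closed in $M_{\cb}A(\G)$.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) is Crann's theorem \cite[Theorem 7.2]{cr2}, valid for every locally compact quantum group; see also \cite{cr1}. The implication (ii)$\Rightarrow$(iii) is trivial.

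(iii)$\Rightarrow$(iv) By the open mapping theorem the two norms on $B(\G)$ are equivalent, and $A(\G)$ is closed in $B(\G)$.

(iv)$\Rightarrow$(i) By the open mapping theorem there is $C$ such that $\|f\|_A\le C\|f\|_{\cb}$ on $A(\G)$. Suppose that $\G$ is not amenable, and let $\xi_n^\pm$ and $\kappa^\pm$ be as in Lemma \ref{l_tight}. Lemmas \ref{l_test} and \ref{l_upper} give
\begin{equation}\label{eq_small}
\gamma(\xi_n^+,\xi_n^-)\le2C\|\omega\|^{1/2}n^{-1/2}.
\end{equation}

Let $(\pi^\pm,K^\pm,v^\pm)$ be the GNS triple of $\kappa^\pm$. By Lemma \ref{l_tight}, $v^\pm\ne0$. The operator $U^\pm=(\pi^\pm\otimes\id)(V)$ is a unitary on $K^\pm\otimes H$. For $y\in\cl A$, set
$$c^\pm(y)=(\omega_{v^\pm,\pi^\pm(y)v^\pm}\otimes\id)(U^\pm),\qquad
\tilde c^+(y)=(\omega_{v^+,\pi^+(y)v^+}\otimes\id)((U^+)^*).$$
If $k\in\cl K(H)$, then $(y^*\otimes1)V(1\otimes k)$ belongs to $\cl A\otimes\cl K(H)$. Its slices by the functionals $\langle\,\cdot\,\xi_n^\pm,\xi_n^\pm\rangle$ therefore converge in norm to its slice by $\kappa^\pm$. Hence
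\begin{equation}\label{eq_strong}
c_{\xi_n^\pm,y\xi_n^\pm}\to c^\pm(y)\quad\text{in the strong operator topology.}
\end{equation}
In the same way, $(\omega_{\xi_n^+,y\xi_n^+}\otimes\id)(V^*)\to\tilde c^+(y)$. Passing to weak limits in the third identity of (\ref{eq_anti}), we obtain
\begin{equation}\label{eq_Rc}
\hat Jc^+(y)^*\hat J=\tilde c^+(y).
\end{equation}

By Lemma \ref{l_lower}, (\ref{eq_small}) and (\ref{eq_strong}),
$$\langle c^+(y)\phi,c^-(z)\phi'\rangle=0,\qquad y,z\in\cl A,\ \phi,\phi'\in H.$$
Fix $z$ and $\phi'$, and put $\theta=c^-(z)\phi'$. Then $c^+(y)^*\theta=0$ for every $y$, so $\tilde c^+(y)\hat J\theta=0$ by (\ref{eq_Rc}). Since $v^+$ is cyclic, this means that $(U^+)^*(v^+\otimes\hat J\theta)=0$. As $U^+$ is unitary and $v^+\ne0$, we get $\theta=0$.

Thus $c^-(z)=0$ for every $z\in\cl A$. Since $v^-$ is cyclic, $U^-(v^-\otimes\phi')=0$ for all $\phi'\in H$. This is impossible, because $U^-$ is unitary and $v^-\ne0$.
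\end{proof}

\begin{remark}\label{r_scope}
The main obstacle to removing the assumption on the scaling group is in Lemma \ref{l_lower}. The formula $c_{\xi,\eta}\phi=\sum_i x_i^*a_i\xi$ and the identities $\sum_i x_i^*x_i=\sum_i a_i^*a_i=1$ hold for every $\G$. When the antipode is unbounded, we have no uniform bound for $\sum_i x_ix_i^*$ or $\sum_i a_ia_i^*$, and Lemma \ref{l_gro} does not apply. We do not know whether Theorem \ref{th_main} holds for all locally compact quantum groups.
\end{remark}

\section{Invariant symbols}\label{s_sym}

Let $\Gamma_{\rm op}$ be the opposite co-multiplication. Let $\cl T$ be the map of \cite[Lemma 2.1]{att} that multiplies the middle variables, so that
$$\cl T(\chi_1\otimes\chi_2)=(\chi_1\otimes1)(1\otimes\chi_2),\qquad\chi_1,\chi_2\in\M\bar\otimes\M.$$
Call $\chi\in\M\otimes_{\eh}\M$ \emph{invariant} if
$$\cl T\circ(\Gamma\otimes\Gamma_{\rm op})(\chi)\in\M\bar\otimes1\bar\otimes\M.$$
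By \cite[Corollary 3.2]{att}, this holds exactly when $\Phi_\chi(\hM)\subseteq\hM$. Unitary co-representations supply invariant symbols, and Theorem \ref{th_main} decides when they supply all of them.

\begin{corollary}\label{c_sym}
Let $\G$ be a locally compact quantum group with trivial scaling group. The following are equivalent:

(i) \ \ $\G$ is amenable;

(ii) \ for each invariant $\chi$ there are a unitary co-representation $U$ of $\G$ on a Hilbert space $K$ and vectors $\alpha,\beta\in K$ such that
$$\Phi_\chi(x)=(\id\otimes\omega_{\alpha,\beta})(U(x\otimes1)U^*),\qquad x\in\cl B(H);$$

(iii) each invariant $\chi$ is a linear combination of invariant symbols of completely positive maps.
\end{corollary}

\begin{proof}
By \cite{jnr}, restriction to $\hM$ is a bijection from the maps $\Phi_\chi$ that preserve $\hM$ onto the adjoints of the completely bounded left multipliers. The multiplier $(\id\otimes\omega_{\alpha,\beta})(U^*)\in B(\G)$ corresponds to the map displayed in (ii) \cite[Section 4]{da}. So (ii) says that $B(\G)=M_{\cb}A(\G)$, and it is equivalent to (i) by Theorem \ref{th_main}.

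Polarisation gives (ii)$\Rightarrow$(iii). By the main theorem of \cite{da}, every completely positive multiplier belongs to $B(\G)$, which gives (iii)$\Rightarrow$(ii).
\end{proof}

\section{The commutative case}\label{s_com}

Let $G$ be a locally compact group with left and right regular representations $\lambda$ and $\rho$. Here $\M=\M'=L^\infty(G)$ and $\hM=\mathrm{VN}(G)$. The element $c_{\xi,\eta}$ is the continuous function $t\mapsto\langle\rho(t)\xi,\eta\rangle$, and Lemma \ref{l_lower} yields a bound that is uniform in $G$.

\begin{corollary}\label{c_coeff}
For all $\xi,\xi'\in L^2(G)$,
$$\sup\big\{\|\langle\lambda(\cdot)\zeta,\zeta'\rangle\|_{A(G)} : |\zeta|\le|\xi|,\ |\zeta'|\le|\xi'|\big\}\ge\tfrac14\|\xi\|\,\|\xi'\|.$$
\end{corollary}

\begin{proof}
The supremum is $\gamma(\xi,\xi')$. The continuous function $c_{\xi',\xi'}^*c_{\xi,\xi}$ takes the value $\|\xi\|^2\|\xi'\|^2$ at the identity. Apply Lemma \ref{l_lower} with $\eta=\xi$ and $\eta'=\xi'$.
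\end{proof}

Lemmas \ref{l_cp} and \ref{l_tight} are therefore not needed for groups. We obtain a short proof of Losert's unpublished theorem that uses no structure theory. We have not seen Losert's argument and cannot compare the two.

\begin{corollary}[Losert]
If $G$ is not amenable, then $A(G)$ is not closed in $M_{\cb}A(G)$, and $B(G)\ne M_{\cb}A(G)$.
\end{corollary}

\begin{proof}
Regard the functionals $\omega_n^\pm$ of Lemma \ref{l_test} as elements of $L^1(G)$, and let $\xi_n^\pm$ be their square roots. Corollary \ref{c_coeff} gives $\gamma(\xi_n^+,\xi_n^-)\ge d/4$. If $A(G)$ were closed, Lemma \ref{l_upper} would give $\gamma(\xi_n^+,\xi_n^-)\to0$. The second assertion follows from the open mapping theorem.
\end{proof}

\end{document}
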